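\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sn}{\operatorname{sn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Vacuum static spaces with harmonic curvature: a short proof]
{A short proof of the classification of vacuum static spaces with harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{vacuum static space, harmonic curvature, Codazzi tensor, second Bianchi identity}
\subjclass[2020]{Primary 53C21; Secondary 53C25, 83C20}

\begin{abstract}
We give a short proof of the classification of complete vacuum static spaces with harmonic curvature, due to F.~Li and J.~Kim. The bound on the number of Ricci eigenvalues, which is the main difficulty, is obtained by differentiating one scalar identity three times along a single gradient line. No connection coefficient is computed and no multiply warped product structure is needed.
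\end{abstract}

\maketitle

\section{Introduction}

A \emph{vacuum static space} is a connected Riemannian manifold $(M^n,g)$ together with a smooth function $f\not\equiv0$, the lapse function, which solves
\begin{equation}\label{static}
\operatorname{Hess}f=f\,(Rc-\rho g),\qquad \rho:=\frac{R}{n-1}.
\end{equation}
Here $Rc$ and $R$ are the Ricci and scalar curvatures. The equation comes from static space-times, and also from the work of Fischer and Marsden \cite{FM} on the linearized scalar curvature. They conjectured that compact solutions are Einstein. Kobayashi \cite{Ko} and Lafontaine \cite{La} found counterexamples while classifying the locally conformally flat solutions. Qing and Yuan \cite{QY} treated the Bach-flat case by means of a $3$-tensor $D$, recalled in Section \ref{prelim}.

Vacuum static spaces with harmonic curvature were classified by Kim and Shin \cite{KS} for $n=4$. Two arguments are available in higher dimensions. Li \cite{Li} writes the metric locally as a multiply warped product and analyzes the resulting ODEs according to the number and multiplicities of the Ricci eigenvalues. For the multiply warped structure she refers to a companion paper on Ricci solitons, whose published version \cite{Li2} takes that structure as a hypothesis. Kim \cite{Kim2} does not assume it. He constructs a refined Ricci eigenframe, determines how all its connection coefficients vary along the gradient lines of $f$, and expands the Ricci tensor in them to show that it has at most three eigenvalues. He then applies his earlier classification \cite{Kim1} of that case.

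The purpose of this paper is to give a direct proof of the main theorem of \cite{Li}, valid for all $n\geq3$. The statement involves warped metrics $ds^2+h^2(s)\tilde g$ of dimension $r\geq3$ such that, for some constants $c_0$ and $k$,
\begin{equation}\label{ode}
\begin{gathered}
Rc_{\tilde g}=(r-2)k\,\tilde g,\qquad h''+\frac{\rho}{r}h=c_0h^{1-r},\\
(h')^2+\frac{2c_0}{r-2}h^{2-r}+\frac{\rho}{r}h^2=k.
\end{gathered}
\end{equation}
Below, $c$ denotes a nonzero constant, $\omega=\sqrt{|\rho|/2}$, and formulas for $f$ refer to its lift to the covering space.

\begin{theorem}\label{complete}
A complete vacuum static space $(M^n,g,f)$, $n\geq3$, with harmonic curvature belongs to one of the following types.

\smallskip
{\rm (i)} It is $D$-flat. Moreover, it is Einstein or a quotient of a complete warped product $(\mathbb R\times\Sigma^{n-1},ds^2+h^2(s)\tilde g)$ satisfying \eqref{ode} with $r=n$. In the latter case either $f=ch'$, or $h\equiv1$ and $f=f(s)$ solves $f''=-\rho f$.

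\smallskip
{\rm (ii)} $R>0$ and $M$ is a quotient of $\mathbb S^2\big(\frac{R}{2(n-1)}\big)\times N^{n-2}$, where $N$ is Einstein with Einstein constant $\frac R{n-1}$. Here $f=c\cos(\omega s)$, with $s$ the distance from a point of $\mathbb S^2$.

\smallskip
{\rm (iii)} $R<0$ and $M$ is a quotient of $\mathbb H^2\big(\frac{R}{2(n-1)}\big)\times N^{n-2}$, where $N$ is Einstein with Einstein constant $\frac R{n-1}$. Here $f$ is $c\cosh(\omega s)$, $c\sinh(\omega s)$ or $ce^{\omega s}$, with $s$ respectively the distance from a point, the signed distance from a geodesic, or a Busemann function of $\mathbb H^2$.

\smallskip
{\rm (iv)} $M$ is a quotient of a Riemannian product $W^r\times N^{n-r}$, $3\leq r\leq n-1$, where $N$ is Einstein with Einstein constant $\frac R{n-1}$; in particular $R=0$ if $r=n-1$. The factor $(W,\bar g=ds^2+h^2(s)\tilde g)$ is a $D$-flat vacuum static space satisfying \eqref{ode}, and $f=ch'$. Either $W=\mathbb R\times\Sigma^{r-1}$ with $h>0$, or $W$ is a sphere or a hyperbolic space in geodesic polar coordinates.
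\end{theorem}

The compact case follows at once.

\begin{theorem}\label{cpt}
If in addition $M$ is compact and $f$ is not constant, then $R>0$ and one of the following holds.

\smallskip
{\rm (i)} $M$ is $D$-flat, and is a round sphere or a quotient of $(\mathbb R\times\Sigma^{n-1},ds^2+h^2(s)\tilde g)$, with $\Sigma$ compact Einstein and $h$ constant or periodic.

\smallskip
{\rm (ii)} $M$ is of type {\rm (ii)} in Theorem \ref{complete}.

\smallskip
{\rm (iii)} $M$ is of type {\rm (iv)} in Theorem \ref{complete}, with $r\leq n-2$.
\end{theorem}

\begin{remark}
Theorem \ref{complete} is \cite[Theorem 1.1]{Li} with two necessary adjustments.

First, only the $\cosh$ lapse function is listed there in type (iii). The other two also satisfy $\operatorname{Hess}f=\omega^2fg$ on $\mathbb H^2$, so they solve \eqref{static} on the same product and must be included.

Second, type (i) is described there by five examples quoted from \cite{Ko,QY}. These are the warped products above, sorted by whether $h$ is constant, periodic or neither, together with some compact quotients. We derive the warped structure directly and allow all quotients, since noncompact ones occur. An example is $(\mathbb R\times\mathbb S^{n-1})/\pm1$ with $f=\cos(\sqrt{n-2}\,s)$.
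\end{remark}

The new step is the proof of Theorem \ref{key}. Along a gradient line of $f$, the Ricci eigenvalues and the sectional curvatures $K_{ab}$ of the planes spanned by eigenvectors satisfy a closed system of ODEs. We differentiate the formula expressing a Ricci eigenvalue as a sum of sectional curvatures. After two derivatives the symmetry $K_{ab}=K_{ba}$ eliminates the sectional curvatures, and a third derivative produces a vanishing sum of squares.

Several ingredients are known. Lemma \ref{basic} is essentially contained in \cite{KS,Li,Kim2}, and Kim's refined frame is parallel along gradient lines, as ours is. For Ricci solitons, Borges, Hor\'acio and dos Santos \cite{BHS} gave a short proof of the eigenvalue bound under a decomposability hypothesis, and suggested looking for an evolution argument. Differentiating traces of powers of the Ricci tensor until a square vanishes is a device also used by Zhang \cite{Zh}, for cyclic parallel Ricci tensor. The use of normal geodesics in Section \ref{global} follows the classical treatment of concircular functions; see Tashiro \cite{Ta}.

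Section \ref{prelim} fixes notation and states the two general theorems we quote, on analyticity and on the de Rham decomposition. Section \ref{line} derives the ODEs. Section \ref{local} proves the eigenvalue bound and the local splitting. Section \ref{global} completes the proofs of Theorems \ref{complete} and \ref{cpt}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and two general theorems}
We write
\[
Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad Rm(X,Y,Z,V)=\la Rm(X,Y)Z,V\ra,
\]
so that $Rm(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair. The curvature is harmonic when $Rc$ is a Codazzi tensor, and then $R$ is constant by the contracted Bianchi identity. Regard $A:=Rc-\rho g$ as a self-adjoint endomorphism. On a vacuum static space with harmonic curvature,
\begin{equation}\label{A}
\nabla_X\nabla f=fAX,\qquad(\nabla_XA)Y=(\nabla_YA)X,\qquad\operatorname{tr}A=-\rho.
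\end{equation}

\begin{theorem}[DeTurck--Goldschmidt \cite{DG}]\label{analytic}
A Riemannian metric with harmonic curvature is real analytic in harmonic coordinates.
\end{theorem}

Since $\Delta f=-\rho f$, the lapse function is analytic too.

\begin{theorem}[de Rham]\label{derham}
Let $M$ be a complete, simply connected, real analytic Riemannian manifold, and let $\mathcal N$ be a parallel distribution on a nonempty connected open set $U$. Then $M$ is a Riemannian product $W\times N$ of analytic manifolds, with $TN=\mathcal N$ on $U$.
\end{theorem}

This is the usual decomposition theorem \cite[Ch.~IV, Theorem 6.1]{KN}, because here the holonomy group equals the local holonomy group \cite[Ch.~II, Theorem 10.8]{KN}. We allow $N$ to be a point.

We also use the standard curvature formulas for an $r$-dimensional warped metric $ds^2+h^2(s)\tilde g$. For $X,Y$ tangent to the fiber, and a plane tangent to the fiber with $\tilde g$-curvature $\tilde K$,
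\begin{equation}\label{warp}
\begin{gathered}
Rm(X,\partial_s)\partial_s=-\frac{h''}{h}X,\qquad Rm(X,Y)\partial_s=0,\qquad K=\frac{\tilde K-(h')^2}{h^2},\\
Rc(X,Y)=Rc_{\tilde g}(X,Y)-\big(hh''+(r-2)(h')^2\big)\tilde g(X,Y).
\end{gathered}
\end{equation}

\subsection{The $D$-tensor}
In an orthonormal frame, the tensor of Qing and Yuan \cite{QY} is given by
\[
(n-2)D_{ijk}=(n-1)(R_{ik}f_j-R_{ij}f_k)+R(f_k\delta_{ij}-f_j\delta_{ik})
+\sum_lf_l(R_{lj}\delta_{ik}-R_{lk}\delta_{ij}).
\]
A vacuum static space is \emph{$D$-flat} if $D\equiv0$.

\begin{lemma}\label{Dflat}
If $\nabla f\neq0$ at a point, and $\nabla f^\perp$ lies in one eigenspace of $Rc$ there, then $D=0$ at that point.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\lambda_1$ be the eigenvalues on $\nabla f^\perp$ and on $\nabla f$. Then $R_{ij}-\lambda\delta_{ij}$ is a multiple of $f_if_j$, so
\[
(n-2)D_{ijk}=\big((n-1)\lambda-R+\lambda_1\big)(f_j\delta_{ik}-f_k\delta_{ij})=0.\qedhere
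\]
\end{proof}

\section{The basic equations along a gradient line}\label{line}

In this section and the next, $(M^n,g,f)$ is a vacuum static space with harmonic curvature and nonconstant $f$. Neither completeness nor analyticity is used. On the nonempty open set $\Omega=\{f\neq0,\ \nabla f\neq0\}$ put
\[
E=\frac{\nabla f}{|\nabla f|},\qquad q=\frac{f}{|\nabla f|},\qquad\mu_1=\la AE,E\ra.
\]

\begin{lemma}\label{basic}
On $\Omega$ we have $AE=\mu_1E$, $\nabla_EE=0$, and
\begin{equation}\label{RE}
Rm(X,Y)E=\la X,E\ra AY-\la Y,E\ra AX
\end{equation}
for all $X,Y$. If $X\perp E$, then $X(|\nabla f|)=X(\mu_1)=0$ and
\begin{equation}\label{shape}
\nabla_XE=qAX,\qquad(\nabla_EA)X=q(\mu_1A-A^2)X.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A}, $Rm(X,Y)\nabla f=X(f)AY-Y(f)AX$, which is \eqref{RE}. Take $X=E$ and $Y\perp E$ in \eqref{RE} and pair with $E$. This gives $\la AY,E\ra=0$, so $AE=\mu_1E$.

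For any $X$, we have $X(|\nabla f|)=f\la AX,E\ra$, and $\nabla_XE$ is the component of $qAX$ orthogonal to $E$. This proves the assertions about $|\nabla f|$ and $\nabla E$.

For $X\perp E$, the Codazzi equation gives
\[
(\nabla_EA)X=(\nabla_XA)E=X(\mu_1)E+q(\mu_1A-A^2)X.
\]
Pairing with $E$ yields $X(\mu_1)=\la X,(\nabla_EA)E\ra=\la X,E(\mu_1)E\ra=0$.
\end{proof}

Fix $p\in\Omega$, and let $\gamma$ be a short integral curve of $q^{-1}E=\nabla\log|f|$ through $p$. A dot denotes the derivative along $\gamma$. The indices $a,b$ range over $2,\dots,n$.

\begin{lemma}\label{system}
Along $\gamma$ there is a parallel orthonormal frame $e_2,\dots,e_n$ of $E^\perp$ with $Ae_a=\mu_ae_a$. The functions $\mu_a$ and $K_{ab}=Rm(e_a,e_b,e_b,e_a)$, $a\neq b$, satisfy
\begin{align}
\dot\mu_a&=\mu_a(\mu_1-\mu_a),\label{mudot}\\
\dot K_{ab}&=-(\mu_a+\mu_b)K_{ab}-2\mu_a\mu_b,\label{Kdot}\\
\sum_{b\neq a}K_{ab}&=2\mu_a+\rho\qquad\text{for each }a.\label{zero}
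\end{align}
\end{lemma}

\begin{proof}
Parallel translate an orthonormal eigenbasis of $A|_{E^\perp}$ at $p$. It stays orthogonal to $E$, because $\nabla_EE=0$. By \eqref{shape}, the matrix $B$ of $A|_{E^\perp}$ in this frame solves $\dot B=\mu_1B-B^2$. This ODE has a diagonal solution with the same initial value, so $B$ is diagonal by uniqueness. This proves \eqref{mudot}.

Take the covariant derivative of \eqref{RE} in the direction $e_b$, evaluate it at $(X,Y)=(e_a,e_b)$, and pair with $e_a$. The terms containing $\nabla A$ vanish, since $e_a,e_b\perp E$. As $\nabla_{e_b}E=q\mu_be_b$, we get
\[
(\nabla_{e_b}Rm)(e_a,e_b,E,e_a)=-q\mu_b(K_{ab}+\mu_a).
\]
The second Bianchi identity now gives \eqref{Kdot}:
\begin{align*}
q\dot K_{ab}&=(\nabla_ERm)(e_a,e_b,e_b,e_a)\\
&=(\nabla_{e_b}Rm)(e_a,e_b,E,e_a)+(\nabla_{e_a}Rm)(e_b,e_a,E,e_b)\\
&=-q\mu_b(K_{ab}+\mu_a)-q\mu_a(K_{ab}+\mu_b).
\end{align*}

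Finally, $Rm(e_a,E,E,e_a)=-\mu_a$ by \eqref{RE}. Hence
\[
\mu_a+\rho=Rc(e_a,e_a)=-\mu_a+\sum_{b\neq a}K_{ab}.\qedhere
\]
\end{proof}

\section{The Ricci eigenvalues and the local splitting}\label{local}

\begin{theorem}\label{key}
At each point of $\Omega$, all nonzero eigenvalues of $A|_{E^\perp}$ are equal.
\end{theorem}

\begin{proof}
Work along $\gamma$ and put $\sigma_j=\sum_{a=2}^n\mu_a^j$. By \eqref{A} and \eqref{mudot},
\begin{equation}\label{sigma}
\mu_1+\sigma_1+\rho=0,\qquad\dot\sigma_j=j(\mu_1\sigma_j-\sigma_{j+1}).
\end{equation}

\emph{First derivative.} Differentiate \eqref{zero} using \eqref{mudot} and \eqref{Kdot}. Writing $-(\mu_a+\mu_b)=(\mu_a-\mu_b)-2\mu_a$ and using \eqref{zero} again, we find
\[
\sum_{b\neq a}(\mu_a-\mu_b)K_{ab}-2\mu_a(2\mu_a+\rho)-2\mu_a(\sigma_1-\mu_a)=2\mu_a(\mu_1-\mu_a).
\]
That is,
\begin{equation}\label{one}
\sum_{b\neq a}(\mu_a-\mu_b)K_{ab}=2\mu_a(\mu_1+\sigma_1+\rho)=0.
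\end{equation}

\emph{Second derivative.} Since $\dot\mu_a-\dot\mu_b=(\mu_a-\mu_b)(\mu_1-\mu_a-\mu_b)$, differentiating \eqref{one} gives
\[
\sum_{b\neq a}(\mu_a-\mu_b)\big[(\mu_1-2\mu_a-2\mu_b)K_{ab}-2\mu_a\mu_b\big]=0.
\]
The terms containing $\mu_1$ cancel by \eqref{one}, leaving
\begin{equation}\label{two}
\sum_{b\neq a}(\mu_a^2-\mu_b^2)K_{ab}=\sigma_2\mu_a-\sigma_1\mu_a^2.
\end{equation}
Multiply \eqref{two} by $\mu_a$, subtract $\mu_a^2$ times \eqref{one}, and sum over $a$. Because $K_{ab}=K_{ba}$, we obtain
\begin{equation}\label{three}
\sigma_2^2-\sigma_1\sigma_3=\sum_a\sum_{b\neq a}\mu_a\mu_b(\mu_a-\mu_b)K_{ab}=0.
\end{equation}

\emph{Third derivative.} By \eqref{sigma}, differentiating \eqref{three} gives
\[
4\mu_1(\sigma_2^2-\sigma_1\sigma_3)+3(\sigma_1\sigma_4-\sigma_2\sigma_3)=0,
\]
so $\sigma_1\sigma_4=\sigma_2\sigma_3$. Therefore
\[
\sum_a(\sigma_2\mu_a-\sigma_1\mu_a^2)^2=\sigma_2(\sigma_2^2-\sigma_1\sigma_3)+\sigma_1(\sigma_1\sigma_4-\sigma_2\sigma_3)=0.
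\]
If $\mu_a\neq0$, it follows that $\sigma_1\mu_a=\sigma_2>0$. Thus $\mu_a=\sigma_2/\sigma_1$, independently of $a$.
\end{proof}

Now choose $p\in\Omega$ at which the rank of $A|_{E^\perp}$ is maximal, and call this rank $r-1$, so that $1\leq r\leq n$. The rank is constant on a connected neighborhood $U\subset\Omega$ of $p$. On $U$ we therefore have a smooth orthogonal decomposition
\[
TM=\mathbb RE\oplus\mathcal F\oplus\mathcal N,
\]
where $\mathcal F$ is the image and $\mathcal N$ the kernel of $A|_{E^\perp}$. If $r\geq2$, Theorem \ref{key} says that $A$ acts on $\mathcal F$ as a nowhere vanishing function $\mu$, and
\begin{equation}\label{trace}
\mu_1+(r-1)\mu+\rho=0.
\end{equation}
In particular $X(\mu)=0$ for $X\perp E$, by Lemma \ref{basic}.

\begin{lemma}\label{parallel}
The distribution $\mathcal N$ is parallel on $U$.
\end{lemma}

\begin{proof}
Let $Z$ be a section of $\mathcal N$ and $X$ any vector. Since $\nabla_XE\in\mathcal F$, we have $\nabla_XZ\perp E$. This settles the case $r=1$. If $r\geq2$ and $Y$ is a section of $\mathcal F$, then
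\[
-\mu\la\nabla_XZ,Y\ra=\la(\nabla_XA)Z,Y\ra.
\]
The right side is symmetric in $X,Y,Z$ by the Codazzi equation. For $X=E$ it vanishes by \eqref{shape}. For $X\in\mathcal F$ it equals $\la(\nabla_ZA)Y,X\ra=Z(\mu)\la Y,X\ra=0$. For $X\in\mathcal N$ it equals $\la(\nabla_YA)Z,X\ra=-\la\nabla_YZ,AX\ra=0$. Hence $\nabla_XZ\in\mathcal N$.
\end{proof}

\section{The global structure}\label{global}

Let $M$ now be complete. If $f$ is constant, then $A=0$ and $\rho=-\operatorname{tr}A=0$, so $M$ is Ricci-flat and $D$-flat. This is type (i). We assume from now on that $f$ is not constant, replace $M$ by its universal cover, and take $p$, $U$ and $r$ as in Section \ref{local}.

\subsection{The Einstein factor}
By Lemma \ref{parallel} and Theorems \ref{analytic} and \ref{derham},
\[
(M,g)=(W^r,\bar g)\times(N^{n-r},g_2),
\]
with both factors complete and simply connected. The tensors $A$ and $df$ vanish on $TN$ over $U$, hence everywhere by analyticity. So $Rc_{g_2}=\rho g_2$, and $f$ is a function on $W$. If $r=n-1$, then $N$ is a line, which forces $R=0$. In all cases
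\begin{equation}\label{Wstatic}
\operatorname{Hess}_{\bar g}f=f(Rc_{\bar g}-\rho\bar g),\qquad R_{\bar g}=R-(n-r)\rho=(r-1)\rho.
\end{equation}
Thus $(W,\bar g,f)$ is a vacuum static space if $r\geq2$. If $r\geq3$, its $D$-tensor vanishes on an open set by Lemma \ref{Dflat}, hence everywhere.

\subsection{The warped factor}
Let $\sn_\kappa$ denote the solution of $y''=-\kappa y$ with $y(0)=0$ and $y'(0)=1$.

\begin{lemma}\label{W}
If $r\geq2$, then $\bar g=ds^2+h^2(s)\tilde g$ and $f=ch'$, in one of the following two senses.

\smallskip
{\rm (a)} $W=\mathbb R\times\Sigma$, where $(\Sigma,\tilde g)$ is complete and $h>0$.

\smallskip
{\rm (b)} $W$ is the sphere or hyperbolic space of curvature $\kappa=\rho/r\neq0$. The function $s$ is the distance from a point, $h=\sn_\kappa$, and $\tilde g$ is the metric of the unit sphere.

\smallskip\noindent
If $r\geq3$, then \eqref{ode} holds.
\end{lemma}

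\begin{proof}
Identify $W$ with the slice through $p$. Let $\Sigma$ be the component containing $p$ of the hypersurface $\{f=f(p)\}\cap\Omega\cap W$, and let $\tilde g$ be its induced metric. By Lemma \ref{basic}, $|\nabla f|$ is a positive constant on $\Sigma$. So $\Sigma$ is closed in $W$, and therefore complete. Consider the analytic map
\[
\Phi:\mathbb R\times\Sigma\to W,\qquad\Phi(s,x)=\exp_x(sE_x).
\]

Near $(0,p)$ it is a diffeomorphism, with $\Phi^*\bar g=ds^2+g_s$ by the Gauss lemma, and $\partial_s=E$ because $\nabla_EE=0$. There $f$, $q=f/f'$ and $\mu$ depend only on $s$, and \eqref{shape} reads $\partial_sg_s=2q\mu g_s$. Hence $g_s=h^2(s)\tilde g$, where $h(0)=1$ and $h'/h=q\mu\neq0$. Comparing \eqref{RE} with \eqref{warp} gives $\mu=h''/h$. Thus $f'h'=fh''$, that is, $f=ch'$. Since $\mu_1=f''/f=h'''/h'$, multiplying \eqref{trace} by $h^{r-1}h'$ gives $(h^{r-1}h''+\frac\rho rh^r)'=0$. We have shown that near $(0,p)$
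\begin{equation}\label{Phi}
\Phi^*\bar g=ds^2+h^2\tilde g,\qquad f\circ\Phi=ch',\qquad h^{r-1}h''+\frac\rho rh^r=c_0.
\end{equation}
Moreover, $Rc=(\mu+\rho)h^2\tilde g$ on the fibers, so by \eqref{warp}
\begin{equation}\label{fiber}
Rc_{\tilde g}=\big(2hh''+(r-2)(h')^2+\rho h^2\big)\tilde g.
\end{equation}

The formula $h(s)=1+c^{-1}\int_0^sf(\Phi(t,p))\,dt$ extends $h$ analytically to $\mathbb R$. Then \eqref{Phi} and \eqref{fiber} hold on all of $\mathbb R\times\Sigma$ by analyticity. The left side of \eqref{fiber} does not depend on $s$, so the coefficient on the right is constant. For $r\geq3$, call it $(r-2)k$. Eliminating $h''$ by \eqref{Phi} then gives \eqref{ode} wherever $h\neq0$.

Suppose $h$ has no zero. Then $ds^2+h^2\tilde g$ is complete, being a warped product of complete manifolds. So the local isometry $\Phi$ is a covering map. As $W$ is simply connected, $\Phi$ is an isometry, and we have (a).

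Suppose $h$ has a zero, and translate $s$ so that $h(0)=0$. By \eqref{Phi}, $c_0=0$, so $h=\beta\sn_\kappa$ with $\beta\neq0$ and $\kappa=\rho/r=-\mu(p)\neq0$. For small $s>0$, $\Phi$ is a local isometry. By \eqref{warp}, it maps a plane in $T_x\Sigma$ of $\tilde g$-curvature $\tilde K$ to a plane at $\Phi(s,x)$ of curvature
\[
\frac{\tilde K-(h')^2}{h^2}=\kappa+\frac{\tilde K-\beta^2}{h^2}.
\]
This must stay bounded as $s\to0$, so $\tilde K=\beta^2$. (For $r=2$ there are no such planes.) By \eqref{warp}, $W$ has constant curvature $\kappa$ on an open set, hence everywhere.

By \eqref{Phi}, the map $\Phi(0,\cdot)$ has zero differential, so all the unit speed geodesics $\Phi(\cdot,x)$ issue from one point $o$. Consequently $f=c\beta\sn_\kappa'(d(o,\cdot))$ on a nonempty open set. Both sides are analytic on $W$, so they agree everywhere. Polar coordinates about $o$ give (b), for which \eqref{ode} holds with $c_0=0$ and $k=1$.
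\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{complete}]
It remains to read off the type from $r$.

If $r=1$, then $M=\mathbb R\times N$ and $f''=-\rho f$ by \eqref{Wstatic}. The space is $D$-flat by Lemma \ref{Dflat} and analyticity. This is type (i), with $h\equiv1$, $c_0=\rho/n$ and $k=\rho/(n-2)$.

If $r\geq3$, then $W$ is $D$-flat and is described by Lemma \ref{W}. This is type (i) for $r=n$, and type (iv) for $r\leq n-1$.

If $r=2$, then $W$ has constant Gauss curvature $\rho/2$ by \eqref{Wstatic}. By \eqref{RE} this equals $-\mu(p)\neq0$. So $W$ is $\mathbb S^2(\rho/2)$ or $\mathbb H^2(\rho/2)$, and $h''=-\frac\rho2h$. In case (b) of Lemma \ref{W}, $f$ is $c\cos(\omega s)$ or $c\cosh(\omega s)$. In case (a), $h$ is positive on $\mathbb R$, which forces $\rho<0$. After translating or reflecting $s$, the function $h$ is then a multiple of $\cosh(\omega s)$ or of $e^{\omega s}$. Accordingly $s$ is the signed distance from a geodesic or a Busemann function, and $f$ is a multiple of $\sinh(\omega s)$ or of $e^{\omega s}$. These are types (ii) and (iii).
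\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
Integrating $f\Delta f=-\rho f^2$ over the compact manifold gives $\rho>0$. This excludes type (iii), and also $r=n-1$. It remains to treat $r=1$ and $r=n$, where the universal cover is a round sphere or a warped product $\mathbb R\times\Sigma$ satisfying \eqref{ode}.

On the sphere, $f$ has a unique maximum point. Every deck transformation fixes this point, so the covering is trivial.

In the warped case $c_0>0$, since otherwise $h$ would be positive and strictly concave on $\mathbb R$. The last equation of \eqref{ode} then shows that $k>0$, so $\Sigma$ is compact by Myers' theorem. The left side of that equation is a proper, strictly convex function of $(h,h')$ on the half-plane $h>0$, and its minimum is the only equilibrium of the ODE for $h$. Hence $h$ is constant or periodic.
\end{proof}

\end{document}
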